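# An approximation scheme for weighted Kendall rank aggregation, and hardness of the distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farnoud, Milenkovic and Touri introduced the weighted Kendall distance, in which swapping positions $k$ and $k+1$ costs $w_k$. They showed how to compute it for monotone weights and gave a 2-approximation for rank aggregation. We improve the ratio from 2 to $1+\varepsilon$ for all monotone weights, with a deterministic polynomial-time approximation scheme (PTAS). A randomized version reads only $O(\varepsilon^{-2}\log(1/\varepsilon))$ votes. We also prove that without monotonicity, computing the distance between two rankings is NP-hard, even for weights in $\{0,1\}$.

## 1. Introduction

Let $C$ be a set of $n\ge2$ candidates. A *ranking* is a bijection $\pi:C\to[n]$, where $\pi(a)$ is the position of $a$. Fix rational weights $w_1,\dots,w_{n-1}\ge0$. The *weighted Kendall distance* $d(\pi,\sigma)$ is the least cost of transforming $\pi$ into $\sigma$ by adjacent swaps, where a swap of positions $k,k+1$ costs $w_k$. Put
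$$W(j)=\sum_{k<j}w_k,\qquad x_\pi(a)=W(\pi(a)),\qquad D(\pi,\sigma)=\sum_a|x_\pi(a)-x_\sigma(a)|.$$
The function $D$ is the weighted footrule. Given $m$ votes, which are rankings, $\operatorname{cost}(\pi)$ is the average distance $d$ from $\pi$ to the votes. The aggregation problem is to minimize this cost. We write OPT for the minimum.

### Previous results

Farnoud, Milenkovic and Touri [1] characterized $d$ axiomatically and gave a formula for it when $w$ is monotone. Monotone weights are their model for making the top of a ranking matter more than the bottom. For arbitrary weights they proved $D/2\le d\le D$ and deduced a 2-approximation for aggregation (see also [2]). Their exact algorithms for the general distance take superexponential time.

Better aggregation ratios are known in special cases.

- For constant weights the problem is Kemeny aggregation. It is NP-hard [3], and Kenyon-Mathieu and Schudy gave a PTAS [4].
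- For rapidly decaying weights, such as geometric ones, Lu and Boutilier [5] and Aveni, Crippa and Principi [6] gave approximation schemes that truncate the objective to its leading positions.

Carmel, Das and Nguyen [7] recently obtained ratios below 2 for a different metric, in which the weights belong to candidates rather than positions.

To my knowledge, no constant ratio below 2 was known for monotone weights in general, and the complexity of computing $d$ for arbitrary weights was open.

### New results

**Theorem 1.** For every rational $0<\varepsilon\le1/2$ there are
$$s=O(\varepsilon^{-2}\log(1/\varepsilon)),\qquad E=\exp\big(O(\varepsilon^{-2}\log^2(1/\varepsilon))\big)$$
such that the following hold for all monotone nonnegative weights, given as part of the input.

(a) A randomized algorithm reads $s$ random votes, uses $n^E$ arithmetic operations, and returns a ranking of expected cost at most $(1+\varepsilon)\mathrm{OPT}$.

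(b) A deterministic algorithm uses $m^{s+1}n^E$ arithmetic operations and returns a ranking of cost at most $(1+\varepsilon)\mathrm{OPT}$.

All numbers involved have polynomial bit length. Zero weights and arbitrarily large ratios between weights are allowed. Unless P = NP there is no fully polynomial scheme, because the total Kemeny cost is a polynomially bounded integer that is NP-hard to minimize.

**Theorem 2.** Given $\pi,\sigma$ and $w\in\{0,1\}^{n-1}$, it is NP-complete to decide whether $d(\pi,\sigma)=D(\pi,\sigma)/2$. Computing $d$ is NP-hard for weights in $\{0,1\}$, and also for weights in $\{1,2\}$.

I do not improve the aggregation ratio 2 for arbitrary non-monotone weights. Theorem 2 shows that even evaluating the objective is hard there, but it does not rule out a PTAS.

Section 3 treats a bounded number of votes. It constructs a polynomial-size family of sets containing every prefix of some near-optimal ranking. Section 4 reduces the general case to a bounded number of votes. Section 5 completes the proof of Theorem 1, and Section 6 proves Theorem 2.

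## 2. Preliminaries

Let $\pi[j]$ be the set of the first $j$ candidates of $\pi$, and let $P_\pi(a)=\pi[\pi(a)]$. Both $d$ and $D$ are pseudometrics, invariant under relabelling candidates.

We use two results of [1]. For all weights [1, Proposition 16],
$$D/2\le d\le D.\tag{1}$$
For nonincreasing weights [1, Proposition 13],
$$d(\pi,\sigma)=\sum_aW\big(|P_\pi(a)\cup P_\sigma(a)|\big)-\sum_{j=1}^nW(j).\tag{2}$$
In [1] the size of this union is written as $(\pi(a)+\sigma(a)+I_a)/2$, where $I_a=|P_\pi(a)\triangle P_\sigma(a)|$ counts the inversions involving $a$.

We also use the inequality $|p-y|+|p'-y'|\le|p-y'|+|p'-y|$ for $p\le p'$ and $y\le y'$. It implies the *sorting principle*: for any $y:C\to\mathbb R$, a ranking $\pi$ that lists the candidates in nondecreasing order of $y$ minimizes $\sum_a|x_\pi(a)-y(a)|$.

The next lemma is a form of the standard exchange and deletion properties of permutations.

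**Lemma 3.** The following hold for arbitrary nonnegative weights.

(i) If $\pi$ and $\sigma$ order $a,b$ differently, then exchanging $a$ and $b$ in $\pi$ increases neither $d(\pi,\sigma)$ nor $D(\pi,\sigma)$.

(ii) Some cheapest swap sequence from $\pi$ to $\sigma$ is *reduced*: it swaps each pair on which they disagree once, and swaps no other pair.

*Proof.* (i) A cheapest sequence from $\pi$ to $\sigma$ swaps $a$ with $b$ at some step. Start from the modified ranking and swap the same positions, omitting that step. This also ends at $\sigma$. The claim for $D$ is the inequality above.

(ii) If a pair is swapped twice, delete both steps and keep the positions of all other swaps. The final ranking is unchanged and the cost does not increase. Repeat. ∎

Reversing all rankings turns nondecreasing weights into nonincreasing ones. **In Sections 3 and 4 the weights are nonincreasing.**

## 3. A bounded number of votes

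**Proposition 4.** Given $s$ votes and a rational $0<\eta\le1$, a ranking of cost at most $(1+\eta)\mathrm{OPT}$ can be found with $n^{(2s/\eta)^{O(s)}}$ arithmetic operations.

Let the votes be $\sigma_1,\dots,\sigma_s$, write $x_v=x_{\sigma_v}$, and let $\pi^*$ be optimal. Define
$$\operatorname{lo}(a)=\min_v\sigma_v(a),\qquad \operatorname{hi}(a)=\max_v\sigma_v(a),$$
$$c_a=W(\operatorname{hi}(a)),\qquad \ell_a=c_a-W(\operatorname{lo}(a)),\qquad \Lambda=\sum_a\ell_a.$$
If $\Lambda=0$, then $\sigma_1$ has cost zero by (1). So assume $\Lambda>0$. Since $\ell_a\le\sum_v|x_v(a)-x_{\pi^*}(a)|$, inequality (1) gives
$$\Lambda\le2s\,\mathrm{OPT}.\tag{3}$$

### 3.1 Confining each candidate to a short interval

Let $\alpha$ list the candidates in nondecreasing order of $\operatorname{hi}$, and put
$$\rho(a)=|\{b:\operatorname{lo}(b)\le \operatorname{hi}(a)\}|.$$
For every $k$ we have $\{b:\operatorname{hi}(b)\le k\}\subseteq\sigma_1[k]\subseteq\{b:\operatorname{lo}(b)\le k\}$. Hence
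$$\alpha(a)\le \operatorname{hi}(a)\le\rho(a).\tag{4}$$
The sum $\sum_ax_\pi(a)$ does not depend on $\pi$. Therefore, for each $v$,
$$\sum_a(c_a-x_\alpha(a))=\sum_a(c_a-x_v(a))\le\Lambda.\tag{5}$$
All summands here are nonnegative, so $D(\sigma_v,\alpha)\le2\Lambda$.

We also have
$$\sum_a\big(W(\rho(a))-c_a\big)\le s\Lambda.\tag{6}$$
To see this, let $n_k=|\{b:\operatorname{lo}(b)\le k<\operatorname{hi}(b)\}|$, so that $\Lambda=\sum_kw_kn_k$. If $\operatorname{hi}(a)=k<n$, then $\rho(a)\le k+n_k$. As $w$ is nonincreasing, the term of $a$ in (6) is at most $w_kn_k$. If $\operatorname{hi}(a)=n$, the term is zero. At most $s$ candidates share a value of $\operatorname{hi}$, which proves (6).

Set
$$\delta=\frac{\eta}{12s},\qquad r_a=\frac{\ell_a}{\delta}+W(\rho(a))-W(\alpha(a)),\qquad R=\sum_ar_a.$$
By (3), (5) and (6),
$$0<R\le(1/\delta+s+1)\Lambda\le\frac{28s^2}{\eta}\,\mathrm{OPT}.\tag{7}$$

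**Lemma 5.** Some ranking $\pi_0$ has cost at most $(1+\eta/2)\mathrm{OPT}$ and satisfies $|x_{\pi_0}(a)-c_a|\le r_a$ for every $a$.

*Proof.* Let $\pi_0$ minimize
$$\Phi(\pi)=\operatorname{cost}(\pi)+\delta D(\pi,\alpha).$$
Break ties by minimizing $\sum_a(\pi(a)-\alpha(a))^2$. Averaging the triangle inequality over the votes gives $D(\pi^*,\alpha)\le2\,\mathrm{OPT}+2\Lambda\le6s\,\mathrm{OPT}$. Thus
$$\operatorname{cost}(\pi_0)\le\Phi(\pi^*)\le(1+\eta/2)\mathrm{OPT}.$$
By (4), it remains to prove
$$W(\alpha(a))-\ell_a/\delta\ \le\ x_{\pi_0}(a)\ \le\ W(\rho(a)).$$

*Upper bound.* Suppose $b$ precedes $a$ in $\pi_0$ and $\operatorname{lo}(b)>\operatorname{hi}(a)$. Then $\alpha$ and all votes put $a$ before $b$. By Lemma 3(i), exchanging them does not increase $\Phi$. It strictly decreases the tie-breaking sum, a contradiction. Hence $\pi_0(a)\le\rho(a)$.

*Lower bound.* We may assume $\pi_0(a)<\alpha(a)$. Starting from $\pi_0$, repeat the following step while the position $k$ of $a$ is less than $\alpha(a)$. The current first $k$ candidates include $a\notin\alpha[k]$, so some $b\in\alpha[k]$ is at a position $p>k$. Exchange $a$ and $b$. Let $\pi'$ be the final ranking.

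One step decreases $D(\cdot,\alpha)$ by
$$\big(W(p)-W(k)\big)+\big(x_\alpha(a)-W(k)\big)-|W(p)-x_\alpha(a)|
=2\big(\min\{W(p),x_\alpha(a)\}-W(k)\big).$$
These decreases telescope to $2(x_\alpha(a)-x_{\pi_0}(a))$.

Let $\sigma'_v$ be obtained from $\sigma_v$ by moving $a$ down to position $\operatorname{hi}(a)$ with adjacent swaps. Then $d(\sigma_v,\sigma'_v)\le\ell_a$. Every $b$ used above has $\alpha(b)<\alpha(a)$, hence $\operatorname{hi}(b)\le \operatorname{hi}(a)$. So $b$ precedes $a$ in $\sigma'_v$. By Lemma 3(i), no step increases the distance to $\sigma'_v$. Therefore $d(\pi',\sigma_v)\le d(\pi_0,\sigma_v)+2\ell_a$, and
$$0\le\Phi(\pi')-\Phi(\pi_0)\le2\ell_a-2\delta\big(x_\alpha(a)-x_{\pi_0}(a)\big).$$
This is the lower bound. ∎

### 3.2 A small family of prefixes

Let $K=\lceil1200s^2/\eta^2\rceil$. The *scale* $u_a$ is the least number of the form $2^jR/n$, with $j\ge0$ an integer, that is at least $r_a$. There are at most $\log_2n+2$ scales. Since $u_a\le2r_a+R/n$, their sum $U=\sum_au_a$ is at most $3R$.

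Put two candidates in the same *class* if they have the same vector
$$\big(u_a,\ \lfloor Kx_1(a)/u_a\rfloor,\ \dots,\ \lfloor Kx_s(a)/u_a\rfloor\big).$$
Within a class of scale $u$, each $x_v$ varies by at most $u/K$. The same is true of $c_a=\max_vx_v(a)$.

Fix an arbitrary order on each class. Cut a class of size $t$ into at most $K$ consecutive *groups*, each of size at most $\lceil t/K\rceil$. For a group $G$ with first member $g$, put
$$J_G=[c_g-2u_g,\ c_g+2u_g].$$
For $j\in[n]$, call $G$ *open at $j$* if $W(j)\in J_G$, and *past at $j$* if $\max J_G<W(j)$.

Let $\mathcal F$ consist of $\emptyset$ and all sets that, for some $j$, are the union of

- all groups past at $j$,
- some groups open at $j$, and
- a nonempty initial segment of one further group open at $j$.

**Lemma 6.** $|\mathcal F|\le1+n^2(4n)^{K(5K+1)^s}$.

*Proof.* Suppose a group with scale $u$ and first member $g$ is open at $j$. Since $\ell_g\le r_g\le u$, every $x_v(g)$ lies in $[W(j)-3u,W(j)+2u]$. For given $u$ and $j$, this allows at most $(5K+1)^s$ classes. So at most $q=K(5K+1)^s(\log_2n+2)$ groups are open at $j$. There are $n$ choices of $j$, at most $2^q$ choices of open groups, and at most $n$ choices of the initial segment. ∎

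**Lemma 7.** Some ranking of cost at most $(1+\eta)\mathrm{OPT}$ has all its prefixes in $\mathcal F$.

*Proof.* We modify $\pi_0$ in two steps.

First, redistribute the positions of each class among its members so that the class appears in its fixed order. The result is $\pi_1=\pi_0\circ\tau$, where $\tau$ permutes each class. By relabelling invariance and (1),
$$d(\pi_1,\sigma_v)\le d(\pi_0\circ\tau,\sigma_v\circ\tau)+D(\sigma_v\circ\tau,\sigma_v)\le d(\pi_0,\sigma_v)+U/K.$$
By Lemma 5, the values of $x_{\pi_1}$ on a class of scale $u$ span an interval of length at most $3u$. They lie within $2u$ of $c_g$ for every member $g$ of the class.

Second, make the groups contiguous. For a group $G$ with first member $g$, set $y(G)=x_{\pi_1}(g)\in J_G$, and put $y(a)=y(G)$ for $a\in G$. Consider a class of size $t$ and scale $u$. Under $x_{\pi_1}$ its groups span intervals with disjoint interiors, and each group has $|G|-1\le t/K$. The class therefore contributes at most $3ut/K$ to $\sum_a|x_{\pi_1}(a)-y(a)|$. The whole sum is at most $3U/K$.

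Let $\pi_2$ list the groups one after another, in the order of their first members in $\pi_1$, with each group in its fixed order. This ranking sorts the candidates by $y$. The sorting principle gives $\sum_a|x_{\pi_2}(a)-y(a)|\le3U/K$, so $d(\pi_1,\pi_2)\le D(\pi_1,\pi_2)\le6U/K$. By (7),
$$\operatorname{cost}(\pi_2)\le\operatorname{cost}(\pi_0)+\frac{7U}{K}
\le\Big(1+\frac\eta2+\frac{588s^2}{\eta K}\Big)\mathrm{OPT}\le(1+\eta)\mathrm{OPT}.$$

Now take a prefix of $\pi_2$ that ends in a group $G_0$. Let $j$ be the position in $\pi_1$ of the first member of $G_0$. Then $G_0$ is open at $j$. Each earlier group has $y(G)\le W(j)$, so it is past or open at $j$. Each later group has $y(G)\ge W(j)$, so it is not past at $j$. Hence the prefix belongs to $\mathcal F$. ∎

*Proof of Proposition 4.* The family $\mathcal F$ is computed directly from the votes and weights. We run the Bellman–Held–Karp dynamic program over subsets, restricted to $\mathcal F$. Whenever $a\notin S$ and both $S$ and $S\cup\{a\}$ belong to $\mathcal F$, draw an arc $S\to S\cup\{a\}$ of length
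$$\frac1s\sum_vW\big(|S\cup P_{\sigma_v}(a)|\big)-W(|S|+1).$$
Paths from $\emptyset$ to $C$ correspond to rankings whose prefixes all lie in $\mathcal F$. By (2), the length of a path equals the cost of its ranking. A shortest path has the required cost by Lemma 7, and Lemma 6 bounds the running time. ∎

## 4. A bounded sample of votes suffices

Sampling theorems for medians are known for metrics that embed isometrically into $\ell_1$ or squared Euclidean space, including the unweighted Kendall distance [8, 9]. They do not apply here. For $n=4$ and $w=(1,1,0)$, give each of the twelve top-2 lists the coefficient $z=-3$ if a fixed candidate is second, and $z=1$ otherwise. Then $\sum z_\pi=0$ but $\sum_{\pi,\sigma} z_\pi z_\sigma d(\pi,\sigma)=12>0$, which excludes such an embedding. Passing through (1) would lose the factor 2.

We instead prove a uniform deviation bound for the terms of (2).

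**Lemma 8.** Let $0<\theta\le1$ and $s\ge32\theta^{-2}\ln(256/\theta^3)$. Let $\phi:\mathbb R\to\mathbb R$ be 1-Lipschitz and let $Z\subseteq C$. Let $T,T_1,\dots,T_s$ be i.i.d. random subsets of $C$. For $S\subseteq C$ define
$$h_S(T)=\phi(|S\cup T|)-\phi(|Z\cup T|),$$
$$X_S=\mathbb E\,h_S(T)-\frac1s\sum_vh_S(T_v)-\theta|S\triangle Z|.$$
Then $\mathbb E\max_SX_S\le\theta\,\mathbb E|T\triangle Z|$.

*Proof.* Write $t=\mathbb E|T\triangle Z|$, $r=r(S)=|S\triangle Z|$ and $r_0=64t/\theta^2$.

*Sets with $r>r_0$.* The Lipschitz property gives
$$|h_S(T)-h_S(Z)|\le2\min\{r,|T\triangle Z|\}\le2\sqrt{r\,|T\triangle Z|}.$$
Let $Y=\frac1s\sum_v\sqrt{|T_v\triangle Z|}$. Then $\mathbb EY\le\sqrt t$ and $\operatorname{Var}Y\le t/s$. Since $r>r_0$ implies $4\sqrt{rt}\le\theta r/2$,
$$X_S\le2\sqrt r\,(Y+\mathbb EY)-\theta r\le2\sqrt r\,|Y-\mathbb EY|-\frac{\theta r}2\le\frac2\theta(Y-\mathbb EY)^2.\tag{8}$$
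The last expression does not depend on $S$ and has mean at most $2t/(\theta s)$.

*Sets with $r\le r_0$.* Let $\zeta_1,\dots,\zeta_s$ be independent uniform signs. We symmetrize in the usual way: replace $\mathbb E\,h_S(T)$ by the mean of a second independent sample using Jensen's inequality, exchange the two samples coordinatewise at random, and split the maximum in two. This gives
$$\mathbb E\max_{r\le r_0}X_S\le\mathbb E\max_{r\le r_0}\Big[\frac2s\sum_v\zeta_vh_S(T_v)-\theta r\Big].\tag{9}$$
For fixed $T_v$, the quantity $h_S(T_v)$ is a 1-Lipschitz function of
$$y_v(S)=|S\cup T_v|-|Z\cup T_v|=|S\setminus Z|-|(S\triangle Z)\cap(T_v\triangle Z)|.$$

We now use the Ledoux–Talagrand contraction argument [10]. For real functions $b,y$ on a finite family, a 1-Lipschitz $\psi$ and a uniform sign $\zeta$,
$$\begin{aligned}
\mathbb E\max_S[b(S)+\zeta\psi(y(S))]
&=\tfrac12\max_{S,S'}[b(S)+b(S')+\psi(y(S))-\psi(y(S'))]\\
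&\le\tfrac12\max_{S,S'}[b(S)+b(S')+|y(S)-y(S')|]\\
&=\mathbb E\max_S[b(S)+\zeta y(S)].
\end{aligned}$$
The last step uses the symmetry between $S$ and $S'$. Applying this to one sign at a time, we may replace $h_S(T_v)$ by $y_v(S)$ in (9).

Put $\bar\zeta=\frac1s\sum_v\zeta_v$ and $\xi=\frac1s\sum_v\zeta_v\mathbf 1_{T_v\triangle Z}\in\mathbb R^C$. By Cauchy–Schwarz, the new bracket is at most
$$\Big(2\bar\zeta\,|S\setminus Z|-\frac{\theta r}2\Big)+\Big(2\sqrt r\,\|\xi\|_2-\frac{\theta r}2\Big)
\le2r_0\,\mathbf 1[\bar\zeta>\theta/4]+\frac2\theta\|\xi\|_2^2.$$
We have $\mathbb E\|\xi\|_2^2=t/s$. Hoeffding's inequality gives $\Pr(\bar\zeta>\theta/4)\le e^{-s\theta^2/32}\le\theta^3/256$. Hence
$$\mathbb E\max_{r\le r_0}X_S\le\frac{\theta t}2+\frac{2t}{\theta s}.$$

This maximum is nonnegative because $X_Z=0$, and the bound in (8) is nonnegative too. Adding the two bounds gives $\mathbb E\max_SX_S\le\theta t/2+4t/(\theta s)\le\theta t$. ∎

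Let $\pi^*$ now be optimal for all $m$ votes. Set $w_n=0$. For $k\in[n-1]$ let $\lambda_k=w_k-w_{k+1}\ge0$ and $\phi_k(y)=\min\{y,k+1\}$. Then $W(j)=\sum_k\lambda_k(\phi_k(j)-1)$. Define
$$S_{k,a}(\pi)=\begin{cases}P_\pi(a)&\text{if }\pi(a)\le k,\\ \pi^*[k+1]&\text{if }\pi(a)>k,\end{cases}
\qquad Z_{k,a}=S_{k,a}(\pi^*).$$
Replacing one set of size at least $k+1$ by another does not change $\phi_k$ of the size of a union. So (2) becomes
$$d(\pi,\sigma)=\sum_{k,a}\lambda_k\,\phi_k\big(|S_{k,a}(\pi)\cup S_{k,a}(\sigma)|\big)+\text{constant}.\tag{10}$$

**Lemma 9.** Let $\Gamma(\pi)=\sum_{k,a}\lambda_k|S_{k,a}(\pi)\triangle Z_{k,a}|$. Then $\Gamma(\pi)\le4d(\pi,\pi^*)$.

*Proof.* The counting follows Diaconis and Graham [11]. Fix $k$, and abbreviate $S_a=S_{k,a}(\pi)$ and $Z_a=Z_{k,a}$. Put
$$p(a)=\phi_k(\pi(a))=|S_a|,\qquad q(a)=\phi_k(\pi^*(a))=|Z_a|.$$
Since $\sum_a p(a)=\sum_a q(a)$, we have $\sum_a|S_a\triangle Z_a|=2\sum_a|Z_a\setminus S_a|$.

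Consider a pair $(a,b)$ with $b\in Z_a\setminus S_a$. As $Z_a=\pi^*[q(a)]\subseteq\pi^*[k+1]$, we must have $\pi(a)\le k$. Therefore
$$\pi(a)=p(a)<p(b),\qquad \pi^*(b)=q(b)\le q(a).$$
There are two cases.

- If $p(a)<q(b)$, then $\pi^*(b)\in(p(a),q(a)]$. For each $a$ there are at most $(q(a)-p(a))^+$ such $b$.
- If $q(b)\le p(a)$, then $\pi(a)\in[q(b),p(b))$. For each $b$ there are at most $(p(b)-q(b))^+$ such $a$.

Thus $\sum_a|S_a\triangle Z_a|\le2\sum_a|p(a)-q(a)|$. Multiply by $\lambda_k$ and sum over $k$. Since $\sum_k\lambda_k|\phi_k(i)-\phi_k(j)|=|W(i)-W(j)|$, we get $\Gamma(\pi)\le2D(\pi,\pi^*)$. Now apply (1). ∎

**Proposition 10.** Let $\theta,s$ be as in Lemma 8, and let $0<\eta\le1$. Draw $s$ votes independently and uniformly. If $\hat\pi$ is a $(1+\eta)$-approximate aggregate of the sample, then
$$\mathbb E\operatorname{cost}(\hat\pi)\le(1+\eta+16\theta)\mathrm{OPT}.$$

*Proof.* Let $\hat c$ denote the average distance to the sample, and let $\sigma$ be a uniformly random vote. For each $(k,a)$, apply Lemma 8 with $\phi=\phi_k$, $Z=Z_{k,a}$ and $T=S_{k,a}(\sigma)$. Let $\Delta$ be the sum of the resulting maxima, weighted by $\lambda_k$. By Lemma 9,
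$$\mathbb E\Delta\le\theta\,\mathbb E\,\Gamma(\sigma)\le4\theta\,\mathrm{OPT}.$$
By (10), simultaneously for all rankings $\pi$,
$$\operatorname{cost}(\pi)-\mathrm{OPT}\le\hat c(\pi)-\hat c(\pi^*)+\theta\,\Gamma(\pi)+\Delta.$$
We have $\hat c(\hat\pi)\le(1+\eta)\hat c(\pi^*)$. Lemma 9 and the triangle inequality give
$$\Gamma(\hat\pi)\le4\big(\hat c(\hat\pi)+\hat c(\pi^*)\big)\le12\,\hat c(\pi^*).$$
Hence $\operatorname{cost}(\hat\pi)\le\mathrm{OPT}+(\eta+12\theta)\hat c(\pi^*)+\Delta$. Take expectations, using $\mathbb E\,\hat c(\pi^*)=\mathrm{OPT}$. ∎

## 5. Proof of Theorem 1, and two consequences

Set $\eta=\varepsilon/2$, $\theta=\varepsilon/32$ and $s=\lceil32\theta^{-2}\ln(256/\theta^3)\rceil$.

For (a), sample $s$ votes and apply Proposition 4. By Proposition 10, the expected cost is at most $(1+\varepsilon)\mathrm{OPT}$. The exponent $(2s/\eta)^{O(s)}$ has the stated size.

For (b), apply Proposition 4 to all $m^s$ tuples of votes. Evaluate each output against all votes using (2), and return the best. Its cost is at most the expectation in (a). ∎

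**Top-difference distances.** The neutral weighted top-difference distance of [6] is
$$2\sum_{S\subseteq C,\ |S|\ge2}\beta_{|S|}\,\mathbf 1[\pi\text{ and }\sigma\text{ have different top elements in }S].$$
Exactly $\binom{n-|P_\pi(a)\cup P_\sigma(a)|}{k-1}$ sets of size $k$ have top element $a$ in both rankings, as computed in [6]. So this distance has the form (2), with $w_j=2\sum_k\beta_k\binom{n-j-1}{k-2}$. These weights are nonincreasing whenever $\beta\ge0$. Theorem 1 therefore gives a PTAS for every $\beta\ge0$, with no decay assumption. This includes the $k$-wise Kemeny rule of [12] for every $k$.

**Two equal nonzero weights.** The Appendix of [1] computes $d$ exactly for one other family, in which two weights equal 1 and the rest are 0. It shows there that $d\le D/2+1$. This family has an elementary PTAS.

If $\mathrm{OPT}\ge1/\varepsilon$, the footrule optimum costs at most $\mathrm{OPT}+1\le(1+\varepsilon)\mathrm{OPT}$. Otherwise an optimal ranking is fewer than $1/\varepsilon$ paid swaps from some vote. Up to distance zero there are only $mn^{O(1/\varepsilon)}$ such rankings. Return the best of these and the footrule optimum. Thus both weight families for which [1] computes $d$ in polynomial time admit a PTAS.

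## 6. Proof of Theorem 2

Notation in this section is independent of Sections 3–5. Membership in NP follows from (1) and Lemma 3(ii). By the same lemma, adding 1 to every weight increases $d$ by exactly the unweighted Kendall distance. So the claim for $\{1,2\}$ follows from the claim for $\{0,1\}$.

### 6.1 Two blocks passing each other

Let $n=2N$, and let $\pi$ be the list
$$R_N,\dots,R_1,L_1,\dots,L_N.$$
Let $\sigma$ be any list with all $L$'s before all $R$'s. Call a swap *mixed* if it exchanges an $R$ with an $L$, and *pure* otherwise.

At any moment, call the *cell* $(i,j)\in[N]^2$ *filled* if the $i$-th $R$ from the right lies to the right of the $j$-th $L$ from the left. The filled cells form a Young diagram, and pure swaps do not change it.

In a reduced sequence each mixed swap fills one cell, and filling $(i,j)$ costs $w_{N+j-i}$. Any cell whose addition leaves a Young diagram can be filled by one mixed swap. The mixed swaps of a reduced sequence therefore cost exactly
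$$\sum_kw_k\min\{k,2N-k\}=\tfrac12\sum_kw_k\,|\pi[k]\triangle\sigma[k]|=\tfrac12D(\pi,\sigma).\tag{11}$$

We locate pure swaps at *points* $(i,j)$, where $i$ is the row and $j$ is the column.

- An *$R$-swap at $(i,j)$* exchanges the $i$-th and $(i+1)$-st $R$ from the right, when both have exactly $j$ of the $L$'s to their left.
- An *$L$-swap at $(i,j)$* exchanges the $j$-th and $(j+1)$-st $L$ from the left, when both have exactly $i$ of the $R$'s to their right.

Either swap uses positions $N+j-i$ and $N+j-i+1$, so it costs $w_{N+j-i}$. For $1\le i,j<N$, the definitions give the following criterion.

> $(*)$ An $R$-swap at $(i,j)$ is available exactly when cell $(i+1,j)$ is filled and cell $(i,j+1)$ is not. An $L$-swap at $(i,j)$ is available exactly when cell $(i,j+1)$ is filled and cell $(i+1,j)$ is not.

Cells stay filled in a reduced sequence. So such a point cannot host both an $R$-swap and an $L$-swap.

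### 6.2 The construction

We reduce from satisfiability of CNF formulas in which each clause is all-positive or all-negative. This problem is NP-complete [13, problem LO2].

Number the variables $1,\dots,\nu$ and the clauses $1,\dots,\mu$, with the positive clauses first. No variable is repeated within a clause. Let $e_c=0$ if clause $c$ is positive and $e_c=1$ if it is negative.

List the occurrences of variables as pairs $(c_h,y_h)$, $h=1,\dots,H$, where variable $y_h$ occurs in clause $c_h$. Order them by increasing clause, and within a clause by decreasing variable. We may assume $H\ge2$. The positive occurrences are those with $h\le H_+$, for some $H_+$.

Put $z_c=2\mu c^2+c$, a standard Sidon sequence. A nonzero difference $z_c-z_{c'}$ determines the pair $(c,c')$. Indeed, its residue modulo $2\mu$ determines $c-c'$, and then its value determines $c+c'$. Define
$$B=H+3,\qquad M=B(\nu+1)z_\mu,\qquad N=5M,$$
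$$p_y=2M+By,\qquad q_c=2M+B(\nu+1)z_c,\qquad \gamma_h=q_{c_h}-p_{y_h}+h-e_{c_h}.$$
The ordering of the occurrences gives $\gamma_{h+1}-\gamma_h\ge B$. Also $0<\gamma_h<M$.

Set $w_{N+\gamma_h}=0$ for $h\in[H]$, and set all other weights to 1. Call the set of points with $j-i=\gamma_h$ *diagonal $h$*. A pure swap is free exactly when it lies on one of these diagonals.

The target $\sigma$ is the list $L_1,\dots,L_N,R_N,\dots,R_1$ with the changes below. A *runner with base $b$ and length $\ell$* is the candidate $R_b$, moved to just after $R_{b-\ell}$.

1. For each clause $c$, exchange $L_{q_c}$ and $L_{q_c+1}$.
2. For each variable $y$, create a runner with base $p_y$ and length $H-1$.
3. For each clause $c$ and each $h$ with $c_h\ne c$, create a runner with base $q_c-\gamma_h+h$ and length $H$. Call it the *blocker* for $(c,h)$.

Every base has the form $2M+B((\nu+1)z+y)+e$, with $y\in[\nu]$ and $e\in\{0,1\}$. For a variable, $z=0$. For a blocker, $z=z_c-z_{c_h}\ne0$ and $y=y_h$. By the Sidon property, $(z,y)$ identifies the runner. Hence different bases differ by at least $B-1=H+2$, and the changes involve disjoint sets of candidates.

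All bases lie between $M$ and $4M$. Consequently every point used below has both coordinates in $[N-1]$. The construction has polynomial size.

### 6.3 If $d=D/2$, the formula is satisfiable

Take a cheapest reduced sequence. By (11), all its pure swaps are free.

A runner with base $b$ makes its $t$-th pure swap in row $b-t$. It only moves to the right, so its successive pure swaps lie on strictly increasing diagonals.

A blocker has $H$ pure swaps, so its $t$-th lies on diagonal $t$. In particular, the blocker for $(c,h)$ makes an $R$-swap at $(q_c-\gamma_h,\,q_c)$.

The runner of variable $y$ omits exactly one diagonal, say $o_y$. On diagonal $h$ it uses
$$\text{row }p_y-h\ \text{ if }h<o_y,\qquad\text{row }p_y-h+1\ \text{ if }h>o_y.\tag{12}$$
Declare $y$ true if and only if $o_y\le H_+$.

Clause $c$ makes an $L$-swap at $(q_c-\gamma_h,\,q_c)$ for some $h$. By $(*)$, no runner uses this point. The blockers therefore force $c_h=c$. With $y=y_h$, the row of the point is $p_y-h+e_c$.

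If $c$ is positive, (12) forces $o_y\le h\le H_+$, so $y$ is true. If $c$ is negative, (12) forces $o_y\ge h>H_+$, so $y$ is false. In both cases clause $c$ is satisfied.

### 6.4 If the formula is satisfiable, $d=D/2$

Fix a satisfying assignment. Let $o_y=1$ for true variables and $o_y=H$ for false ones. Assign points to the pure swaps as follows.

- Place the swaps of each variable runner according to (12).
- Place the $t$-th swap of a blocker with base $b$ in row $b-t$, on diagonal $t$.
- For each clause $c$, choose a satisfying occurrence $h$ and place its $L$-swap at $(q_c-\gamma_h,\,q_c)$.

These points are distinct. The $R$-swaps use different rows, and the $L$-swaps use different columns. The point of clause $c$ has row $p_y-h+e_c\in[p_y-H,p_y]$, where $y=y_h$. Only the runner of $y$ has rows in this range. By (12) and the choice of $o_y$, that runner avoids this point.

Now fill the cells in increasing order of $i+j$. Cells on one antidiagonal may be filled in any order. By $(*)$, each chosen point $(i,j)$ prescribes the order of the neighbouring cells $(i+1,j)$ and $(i,j+1)$. Distinct points concern distinct pairs of neighbours. On each antidiagonal these requirements orient some edges of a path, so they are acyclic and can all be met. Perform each pure swap between the fillings of its two cells.

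From one swap of a runner to the next, $i+j$ increases by at least $B-2>0$. So each runner's swaps occur in the correct order. Different runners and clauses act on disjoint sets of candidates, so the sequence ends at $\sigma$. All its pure swaps are free, and its mixed swaps cost $D(\pi,\sigma)/2$ by (11). Together with (1), this gives $d(\pi,\sigma)=D(\pi,\sigma)/2$. ∎
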